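# Abelian sections and the index of a $p$-adic curve, via Hilbert's Theorem 90

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth, proper, geometrically connected curve of positive genus over a $p$-adic local field. Saïdi found an effectively computable affine open $U\subset X$ such that a section of the geometrically abelian fundamental group of $U$ forces $X$ to have period $1$ and index at most $2$. We give a short proof of this theorem in its sharp form: a section exists if and only if $X$ has index $1$. The proof lets the section act on a root of a rational function and applies Hilbert's Theorem 90.

## §0. Introduction/Main Results

Fix a field $k$ of characteristic $0$ and a smooth, proper, geometrically connected $k$-curve $X$ of genus $g\ge 1$. Write $K$ for its function field and $J$ for its jacobian. Choose an algebraic closure $\overline K$ of $K$, and let $\overline k$ be the algebraic closure of $k$ in it. Put $L=\overline kK$ and $G_k=\operatorname{Gal}(\overline k/k)=\operatorname{Gal}(L/K)$.

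For a non-empty open $U\subseteq X$, let $M_U\subset\overline K$ be the maximal abelian extension of $L$ unramified over $U_{\overline k}$. It is Galois over $K$, and $\pi_1(U)^{(\mathrm{ab})}=\operatorname{Gal}(M_U/K)$ is the *geometrically abelian* fundamental group of $U$. The tower $K\subset L\subset M_U$ gives the exact sequence
$$1\to \pi_1(U_{\overline k})^{\mathrm{ab}}\to \pi_1(U)^{(\mathrm{ab})}\to G_k\to 1. \tag{1}$$
We say that (1) *splits* if the projection onto $G_k$ has a section which is a continuous homomorphism.

Divisors on $X$ are the same as $G_k$-invariant divisors on $X_{\overline k}$. Their classes form the subgroup $\operatorname{Pic}(X)$ of the group $\operatorname{Pic}(X_{\overline k})^{G_k}$ of *$k$-rational divisor classes*. The least positive degrees in these two groups are $\operatorname{index}(X)$ and $\operatorname{period}(X)$ respectively, so the period divides the index. The $k$-rational classes of degree $0$ form the group $J(k)$.

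Suppose that $k$ is a $p$-adic local field, that is, a finite extension of $\mathbb Q_p$. For $U=X$ the sequence (1) can split even when the period exceeds $1$ (cf. [Harari-Szamuely], §3). On the other hand, the limit of the sequences (1) over all $U$ splits exactly when the index is $1$ (cf. [Esnault-Wittenberg], Remark 2.3(ii)). The first main result of [Saïdi] (Theorem A there) gives a single effectively computable non-empty affine open $U$ with two properties:

**(i)** If (1) splits, then $\operatorname{period}(X)=1$ and $\operatorname{index}(X)\in\{1,2\}$.

**(ii)** If $\operatorname{period}(X)=\operatorname{index}(X)$, then (1) splits if and only if $\operatorname{index}(X)=1$.

As in loc. cit., *effectively computable* means computable from a finite set of topological generators of $J(k)$. We prove the following statement, which contains (i) and (ii).

**Theorem A.** *Let $k$ be a $p$-adic local field, and let $x_1,\dots,x_t$ be topological generators of $J(k)$. From them one can effectively compute an affine open $U\subset X$, the complement of at most $1+tg$ closed points, such that (1) splits **if and only if** $\operatorname{index}(X)=1$.*

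The conclusion $\operatorname{index}(X)=1$ was recently obtained by Choi, for those $U$ whose Picard group has trivial profinite completion (cf. [Choi], Theorem 1.4 and Corollary 1.6). Our contribution is the proof.

Saïdi shows that $H^1(G_k,J_U)$ is finite, where $J_U$ is the generalised jacobian of $U$. He then uses the comparison of Harari and Szamuely between (1) and the Albanese torsor, and concludes with Lichtenbaum's period-index theorem. Choi, whose results also cover higher-dimensional varieties, works with Albanese torsors and the Chern class obstructions attached to a section.

We use none of these tools. We show directly that a section produces a divisor on $X$ in every $k$-rational divisor class. The only facts about $p$-adic fields that we quote are Mattuck's theorem and Tate duality for $J$, both of which Saïdi's proof also needs.

The main step, Lemma 1.1, is a version for open curves of an observation of Stix: if $\pi_1(X)\to G_k$ has a section, then every torsion $k$-rational class lies in $\operatorname{Pic}(X)$ (cf. [Stix], Proposition 12, proved there with the Leray spectral sequence). Lemma 1.2 is classical. Lemma 1.3 is a special case of a theorem of Roquette, and its proof follows Lichtenbaum (cf. [Roquette], and [Lichtenbaum], Theorem 3). We prove all three lemmas.

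## §1. Proof of Theorem A

We write $[D]$ for the class of a divisor $D$ on $X_{\overline k}$. By weak approximation, a divisor on $X$ can be moved within its class so as to avoid any given finite set of closed points. The two quoted facts, for $k$ a $p$-adic local field, are as follows.

**Mattuck's theorem** (cf. [Mattuck]). *The group $J(k)$ has an open subgroup of finite index isomorphic to $\mathbb Z_p^{\,g[k:\mathbb Q_p]}$. In particular $J(k)$ is topologically finitely generated, and $NJ(k)$ is open for every $N\ge1$.*

**Tate duality** (cf. [Tate]; for the description by divisors, cf. [Lichtenbaum], §4). *There is a pairing*
$$\langle\ ,\ \rangle: H^1(G_k,J(\overline k))\times J(k)\to H^2(G_k,\overline k^{\times})$$
*with trivial left kernel, given on divisors as follows. Represent $\xi\in H^1(G_k,J(\overline k))$ by $\sigma\mapsto[A_\sigma]$, where the $A_\sigma$ are degree $0$ divisors on $X_{\overline k}$, and write*
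$$\sigma A_\tau-A_{\sigma\tau}+A_\sigma=\operatorname{div}(f_{\sigma,\tau}),$$
*with $A_\sigma$ and $f_{\sigma,\tau}\in L^\times$ locally constant in $\sigma,\tau$. If $E$ is a degree $0$ divisor on $X$ disjoint from all the $A_\sigma$, then $\langle \xi,[E]\rangle$ is, up to sign, the class of the cocycle $f_{\sigma,\tau}(E)$.*

We first dispose of the "if" part of Theorem A, which is standard and holds for every non-empty $U$. Let $\varepsilon\in H^2(G_k,\pi_1(U_{\overline k})^{\mathrm{ab}})$ be the class of (1) in continuous cohomology. A closed point $R\in U$ splits (1) over an open subgroup of $G_k$ of index $\deg R$. Restriction and corestriction therefore give $(\deg R)\,\varepsilon=0$. If $\operatorname{index}(X)=1$, then some divisor of degree $1$ is supported on $U$. Hence $\varepsilon=0$, and (1) splits.

For the converse we need three lemmas. The first two hold over any field $k$ of characteristic $0$.

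**Lemma 1.1.** *Let $U\subseteq X$ be a non-empty open for which (1) splits, and let $x$ be a $k$-rational divisor class. Suppose that $mx=[B]$ for an integer $m\ge1$ and a divisor $B$ on $X$ supported on $X\setminus U$. Then $x\in\operatorname{Pic}(X)$.*

**Lemma 1.2.** *Let $P\in X$ be a closed point of degree $d$, and let $x\in J(k)$. One can effectively compute a divisor on $X$ of class $dx$, supported on $P$ and at most $g$ other closed points. In particular $dJ(k)\subseteq\operatorname{Pic}(X)$.*

**Lemma 1.3.** *Let $k$ be a $p$-adic local field. If every $k$-rational divisor class lies in $\operatorname{Pic}(X)$, then $\operatorname{index}(X)=1$.*

*Proof of Lemma 1.1.* Choose a divisor $D$ on $X_{\overline k}$ of class $x$. Then choose $f\in L^\times$ and $y\in\overline K$ with
$$\operatorname{div}(f)=mD-B,\qquad y^m=f.$$
The order of $f$ at every point of $U_{\overline k}$ is divisible by $m$. So the cyclic extension $L(y)/L$ is unramified over $U_{\overline k}$, and $y\in M_U$. Let $s:G_k\to\operatorname{Gal}(M_U/K)$ be a section, and put
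$$c_\sigma=\frac{s(\sigma)(y)}{y}\qquad(\sigma\in G_k).$$

Since $x$ is invariant, $\sigma D-D=\operatorname{div}(u_\sigma)$ for some $u_\sigma\in L^\times$. Since $B$ is invariant, the function $c_\sigma^m=\sigma(f)/f$ has divisor $m(\sigma D-D)$. Thus $(c_\sigma/u_\sigma)^m$ lies in $\overline k^\times$. So does $c_\sigma/u_\sigma$, because $\overline k$ is algebraically closed. This shows that
$$c_\sigma\in L^\times,\qquad \operatorname{div}(c_\sigma)=\sigma D-D.$$

As $s$ is a continuous homomorphism, $\sigma\mapsto c_\sigma$ is locally constant and satisfies $c_{\sigma\tau}=c_\sigma\,\sigma(c_\tau)$. Hilbert's Theorem 90 for $L/K$ gives $h\in L^\times$ with $c_\sigma=\sigma(h)/h$ for all $\sigma$. Then $D-\operatorname{div}(h)$ is a $G_k$-invariant divisor of class $x$. $\square$

*Proof of Lemma 1.2.* Let $Q\in X(\overline k)$ lie above $P$. Its stabiliser $H$ has index $d$ in $G_k$. Let $j$ be the least integer with $h^0(x+j[Q])>0$. By Riemann-Roch, $0\le j\le g$. Adding $Q$ raises $h^0$ by at most $1$, so $h^0(x+j[Q])=1$.

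The $H$-invariant class $x+j[Q]$ thus contains a unique effective divisor $E$, of degree $j\le g$. By uniqueness $E$ is $H$-invariant. The divisor
$$\sum_{\sigma\in G_k/H}\sigma(E-jQ)$$
is $G_k$-invariant, has class $dx$, and has support as stated. Given a divisor on $X_{\overline k}$ representing $x$, one finds $E$ by computing at most $g+1$ Riemann-Roch spaces over a finite extension of $k$. $\square$

*Proof of Lemma 1.3.* Pick $Q\in X(\overline k)$ and put $A_\sigma=\sigma Q-Q$. Then $\sigma A_\tau-A_{\sigma\tau}+A_\sigma=0$. So $\sigma\mapsto[A_\sigma]$ defines a class $\xi\in H^1(G_k,J(\overline k))$ for which we may take $f_{\sigma,\tau}=1$.

By hypothesis every element of $J(k)$ is the class of a divisor $E$ on $X$, which we may move away from the closed point below $Q$. The formula for the pairing gives $\langle\xi,[E]\rangle=0$. Hence $\xi=0$ by Tate duality. This means that there is $w\in J(\overline k)$ with $[\sigma Q-Q]=\sigma w-w$ for all $\sigma$. The class $[Q]-w$ is then $k$-rational of degree $1$, and by hypothesis it lies in $\operatorname{Pic}(X)$. $\square$

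We now return to Theorem A and construct $U$. Choose any closed point $P\in X$, say of degree $d$. By Lemma 1.2, compute divisors $D_1,\dots,D_t$ on $X$ with $[D_i]=dx_i$. Set
$$U=X\setminus\bigl(\{P\}\cup\operatorname{Supp}D_1\cup\dots\cup\operatorname{Supp}D_t\bigr).$$
This open is affine and effectively computable, and it omits at most $1+tg$ closed points.

Assume that (1) splits, and let $x$ be any $k$-rational divisor class, say of degree $a$. Then $dx-a[P]\in J(k)$. The subgroup generated by the $x_i$ is dense in $J(k)$, and $d^2J(k)$ is open. So there are integers $a_i$ and an element $z\in J(k)$ with
$$dx-a[P]=\sum_i a_ix_i+d^2z.$$
Multiplying by $d$ and rearranging, we get
$$d^2(x-dz)=\Bigl[\,daP+\sum_i a_iD_i\Bigr].$$
The divisor on the right is a divisor on $X$ supported on $X\setminus U$. Hence $x-dz\in\operatorname{Pic}(X)$ by Lemma 1.1. Also $dz\in\operatorname{Pic}(X)$ by Lemma 1.2, and so $x\in\operatorname{Pic}(X)$. Since $x$ was arbitrary, Lemma 1.3 gives $\operatorname{index}(X)=1$. Theorem A is proved. $\square$

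**Remark 1.4.** The same argument applies to the open sets constructed in [Saïdi]. For these, the classes of the degree $0$ divisors on $X$ supported on $X\setminus U$ are dense in a closed subgroup of $J(k)$ of some finite index $e$. Take $P\in X\setminus U$ of degree $d$, and a $k$-rational class $x$ of degree $a$. Then $e(dx-a[P])=[B]+ed^2z$, with $B$ a divisor on $X$ supported on $X\setminus U$ and $z\in J(k)$. Thus $ed(x-dz)=[B+eaP]$, and we conclude as above.

**Remark 1.5.** The lemmas also recover Choi's statement on the index. If $\operatorname{Pic}(U)$ has trivial profinite completion, then it is divisible. Any $k$-rational class $x$ has a positive multiple $mx$ in $\operatorname{Pic}(X)$, as one sees by summing the conjugates of a representative. By divisibility, $mx=[B]+m[F]$ for divisors $B$ and $F$ on $X$, with $B$ supported on $X\setminus U$. If (1) splits, Lemma 1.1 applied to $x-[F]$ gives $x\in\operatorname{Pic}(X)$. This holds over any field of characteristic $0$. When $k$ is a $p$-adic local field, Lemma 1.3 then gives $\operatorname{index}(X)=1$.
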